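\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\phd}{\varphi_\delta}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{Completing the square in the Radon-Nikodym theorem of Vaes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\ph$ be a normal, semifinite and faithful (n.s.f.) weight on a
von Neumann algebra, and let $\delta$ be a strictly positive affiliated operator
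that is relatively invariant under $\sigma^\ph$, with an operator $\lambda$ as
invariance factor. Vaes constructed the weight
$\ph(\delta^{1/2}\,\cdot\,\delta^{1/2})$ and showed that central factors
$\lambda$ give exactly the weights whose modular group commutes with
$\sigma^\ph$, while scalar factors give exactly the relatively invariant
weights. We give a short proof of these results in full generality. It rests on
the observation that, where $\lambda\neq1$, the weight is the conjugate of $\ph$
by the unitary $\exp(-i(\log\delta)^2/(2\log\lambda))$.
\end{abstract}

\section*{Introduction}

In \cite{vaes} S.~Vaes extended the Radon-Nikodym theorem of G.K.~Pedersen and
M.~Takesaki \cite{PT} to densities that are only relatively invariant. He starts
from a n.s.f.\ weight $\ph$ on a von Neumann algebra $\M$, with modular group
$\sigma$, and from strongly commuting, strictly positive operators $\lambda$ and
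$\delta$ affiliated with $\M$ such that
\begin{equation}\label{rel}
\sigma_t(\delta^{is})=\lambda^{ist}\delta^{is}\qquad(s,t\in\R).
\end{equation}
His theorem provides a n.s.f.\ weight
$\phd=\ph(\delta^{1/2}\,\cdot\,\delta^{1/2})$, together with its
GNS-construction and modular operators, and says that
\[
[D\phd:D\ph]_t=\lambda^{it^2/2}\delta^{it}.
\]
Conversely, every n.s.f.\ weight $\psi$ with a cocycle of this shape is of the
form $\phd$. The groups $\sigma^\psi$ and $\sigma$ commute exactly when
$\psi=\phd$ with $\lambda$ affiliated with the centre. For a number $\lambda>0$,
each of the conditions $\psi\circ\sigma_t=\lambda^{-t}\psi$ and
$\ph\circ\sigma^\psi_t=\lambda^t\ph$ holds exactly when $\psi=\phd$ with this
invariance factor. The last statement yields the modular element of a locally
compact quantum group \cite{KV}.

The proof in \cite{vaes}, which builds on work of J.~Kustermans \cite{kust},
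constructs a new left Hilbert algebra, determines the polar decomposition of its
involution, and finally identifies the cocycle through a KMS condition. We need
none of these steps. If $q$ and $l\neq0$ are real numbers, then
\begin{equation}\label{square}
tq+\frac{t^2l}{2}=\frac{(q+tl)^2}{2l}-\frac{q^2}{2l}.
\end{equation}
Now $\sigma_t$ shifts $\log\delta$ by $t\log\lambda$. So \eqref{square} says
that, where $\lambda\neq1$, the desired cocycle is the coboundary of an explicit
unitary. Where $\lambda=1$, the density is invariant. This gives the weight and
its cocycle at once. The formulas for $\phd$ then follow from the analytic
continuation of one scalar exponential function.

Conjugation by a Gaussian is a classical device for the Weyl commutation
relations, but we know of no earlier use of it in this theorem. The existence of
a weight with the required cocycle could also be drawn from Connes' converse
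theorem \cite[Th\'eor\`eme 1.2.4]{connes}. We use neither that theorem nor any
result of \cite{vaes}, and we include a proof of the Pedersen-Takesaki
construction. Cutting down $\delta$ by analytic elements is an idea taken from
\cite{kust,vaes}. The last section follows the outline of
\cite[Section 5]{vaes}, with shorter computations. Comparing cocycles in order
to exploit an invariance, as we do there, is a familiar technique, used for Haar
weights in \cite{VD}.

We now set up notation. Let $\M$ act on the GNS-space $\Hs$ of $\ph$. Write
$\N=\N_\ph=\{x\in\M\mid\ph(x^*x)<\infty\}$, and let $\Lambda$, $J$ and $\Delta$
be the GNS-map and the modular operators. For $\xi\in\Hs$ and $b\in\M$ put
$\xi\cdot b=Jb^*J\xi$; this is a right action of $\M$. By \emph{the strip} we
mean $\{z\mid0\leq\operatorname{Im}z\leq\frac12\}$. A function $\R\to\M$
\emph{extends to the strip} if it has a bounded, $\sigma$-weakly continuous
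extension there that is analytic in the interior. Besides the basic theory of
weights, we use the following textbook facts, for which see
\cite[Chapter I]{stratila} and \cite[Chapters VII, VIII and IX.1]{takesaki}.
In them $\psi$ is a n.s.f.\ weight and $u_t=[D\psi:D\ph]_t$.

\begin{description}
\item[(F1)] The unitaries $u_t\in\M$ depend strongly continuously on $t$,
determine $\psi$, and obey the chain rule. One has $u_{s+t}=u_s\sigma_s(u_t)$
and $\sigma_t^\psi=\Ad u_t\circ\sigma_t$. For a number $c>0$, a unitary $v\in\M$
and an automorphism $\alpha$,
\begin{gather*}
[D(c\psi):D\ph]_t=c^{it}u_t,\qquad
[D\ph(v^*\cdot v):D\ph]_t=v\sigma_t(v^*),\\
[D(\psi\circ\alpha):D(\ph\circ\alpha)]_t=\alpha^{-1}(u_t).
\end{gather*}
If $\Lambda_\psi$ is any GNS-map for $\psi$ and $S$ is the closure of
$\Lambda(x)\mapsto\Lambda_\psi(x^*)$, $x\in\N\cap\N_\psi^*$, then
$u_t=(S^*S)^{it}\Delta^{-it}$.

\item[(F2)] The weight $\psi$ is $\sigma$-weakly lower semicontinuous, and its
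GNS-maps are closed for the $\sigma$-weak and the weak topology. The standard
form provides a canonical GNS-map $\Lambda_\psi:\N_\psi\to\Hs$, with
$\Lambda_\ph=\Lambda$. Its modular conjugation is $J$ and its modular operator
is given by $\Delta_\psi^{it}=u_tJu_tJ\Delta^{it}$.

\item[(F3)] Let $\ph_1,\ph_2$ be n.s.f.\ weights and $a\in\M$. Suppose that
$t\mapsto[D\ph_1:D\ph_2]_t\,\sigma_t^{\ph_2}(a)$ extends to the strip, with
value $b$ at $i/2$. Then, with the canonical GNS-maps,
\[
xa\in\N_{\ph_2}\quad\text{and}\quad
\Lambda_{\ph_2}(xa)=\Lambda_{\ph_1}(x)\cdot b\qquad(x\in\N_{\ph_1}).
\]
\end{description}
For $\ph_1=\ph_2$, (F3) is the usual rule
$\Lambda(xa)=J\sigma_{i/2}(a)^*J\Lambda(x)$. The general case is this rule for
the balanced weight $\theta(\ph_1,\ph_2)$ on $M_2(\M)$, applied to the product
$\left(\begin{smallmatrix}x&0\\0&0\end{smallmatrix}\right)
\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$.

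Section 1 defines $\phd$ and computes its cocycle. Section 2 shows that $\phd$
is $\ph(\delta^{1/2}\,\cdot\,\delta^{1/2})$. Section 3 gives the modular
operators and checks that $\phd$ is the weight defined in \cite{vaes}. In these
three sections $\lambda$ and $\delta$ are fixed and satisfy \eqref{rel}.
Section 4 contains the Radon-Nikodym theorems.

\section{The weight $\phd$ and its Connes cocycle}

We begin with the invariant case, which is due to Pedersen and Takesaki
\cite{PT}.

\begin{lemma}\label{PTlemma}
Let $h$ be a strictly positive operator affiliated with the fixed point algebra
of $\sigma$. For $k\in\mathbb{Z}$ put $p_k=1_{[2^k,2^{k+1})}(h)$ and
$b_k=h^{1/2}p_k$. Then $\ph_h(x)=\sum_k\ph(b_kxb_k)$ defines a n.s.f.\ weight,
and $[D\ph_h:D\ph]_t=h^{it}$.
\end{lemma}

\begin{proof}
The weight $\ph_h$ is normal and faithful. The elements $p_k$, $b_k$ and
$h^{-1/2}p_k$ are $\sigma$-invariant, so (F3) gives $\N_{\ph_h}p_k=\N p_k$.
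Hence $\ph_h$ is semifinite. For $x\in\N_{\ph_h}$ the vectors
$\Lambda(xb_k)\in\Hs\cdot p_k$ are mutually orthogonal, and we put
$\Lambda_h(x)=\sum_k\Lambda(xb_k)$. As $\Lambda_h(xp_k)=\Lambda(x)\cdot b_k$ for
$x\in\N$, the range of $\Lambda_h$ is dense. So $\Lambda_h$ is a GNS-map for
$\ph_h$.

Let $S$ be the corresponding operator in (F1). We have
$p_k(\N\cap\N_{\ph_h}^*)=p_k(\N\cap\N^*)$. For $x\in\N\cap\N_{\ph_h}^*$ we also
have $\Lambda(x)=\sum_k\Lambda(p_kx)$ and
$\Lambda_h(x^*)=\sum_k\Lambda_h((p_kx)^*)$. Therefore the span $\mathcal D$ of
the spaces $p_k\Lambda(\N\cap\N^*)$ is a core for $S$. The operators $h$ and
$\Delta$ commute strongly; let $K$ be the closure of their product. On $p_k\Hs$
the graph norms of $K^{1/2}$ and $\Delta^{1/2}$ are equivalent, so $\mathcal D$
is also a core for $K^{1/2}$. For $y\in\N\cap\N^*$,
\[
Sp_k\Lambda(y)=\Lambda(y^*)\cdot b_k=Jb_k\Delta^{1/2}\Lambda(y)
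=JK^{1/2}p_k\Lambda(y).
\]
Thus $S^*S=K$, and the cocycle is $K^{it}\Delta^{-it}=h^{it}$.
\end{proof}

Put $Q=\log\delta$ and $L=\log\lambda$, and let $\A\subset\M$ be the abelian von
Neumann algebra that they generate.

\begin{lemma}\label{shift}
For every bounded Borel function $f$ on $\R^2$ and every $t\in\R$, we have
$\sigma_t(f(Q,L))=f(Q+tL,L)$.
\end{lemma}

\begin{proof}
Applying $\sigma_r$ to \eqref{rel} gives
$\lambda^{is(r+t)}\delta^{is}=\sigma_r(\lambda^{ist})\lambda^{isr}\delta^{is}$.
So $\sigma$ fixes the unitaries $\lambda^{is}$. Together with \eqref{rel}, this
proves the formula for the characters of $\R^2$, and these determine the joint
spectral measure.
\end{proof}

\begin{defin}\label{def}
Let $p=1_{\{0\}}(L)$ and $h=\delta p+(1-p)$. Let $v\in\A$ be the unitary
$f(Q,L)$, where $f(q,l)=\exp(-iq^2/(2l))$ for $l\neq0$ and $f(q,0)=1$. By
lemma~\ref{shift} the unitaries $h^{is}$ are $\sigma$-invariant. We define the
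n.s.f.\ weight $\phd$ by
\[
\phd(x)=\ph_h(v^*xv)\qquad(x\in\M^+).
\]
\end{defin}

\begin{prop}\label{cocycle}
For all $t\in\R$ we have $[D\phd:D\ph]_t=\lambda^{it^2/2}\delta^{it}$.
\end{prop}

\begin{proof}
By the chain rule and lemma~\ref{PTlemma}, the cocycle is
\[
v\,\sigma_t^{\ph_h}(v^*)\,h^{it}=v\,h^{it}\sigma_t(v^*).
\]
By lemma~\ref{shift} this is a function of $(Q,L)$. For $l=0$ its value is
$e^{itq}$. For $l\neq0$ its value is $\exp\big(i((q+tl)^2-q^2)/(2l)\big)$. By
\eqref{square}, both equal $\exp(itq+it^2l/2)$.
\end{proof}

Until the end of section 3 we write $u_t=\lambda^{it^2/2}\delta^{it}$. Since
$\lambda^{ist}=u_s^*u_t^*u_{s+t}$, the weight $\phd$ determines $\lambda$, and
then also $\delta$. Moreover $\sigma_t^{\phd}=\Ad u_t\circ\sigma_t$, so that
$\sigma^{\phd}$ and $\sigma$ agree on $\A$.

\section{Two formulas for $\phd$}

\begin{defin}
For $n\geq1$ define the following elements of $\A$:
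\[
e_n=\exp\Big(-\frac{Q^2+L^2}{n}\Big),\qquad
c_n=\exp\Big(-\frac{(Q+iL/2)^2+L^2}{n}\Big).
\]
For $x\in\N_{\phd}$ put $\Lambda'(x)=\Lambda_{\phd}(x)\cdot\lambda^{i/8}$.
\end{defin}

The $e_n$ and $c_n$ are contractions that tend to $1$ strongly$^*$, and the
operators $\delta^{\pm1/2}e_n$ are bounded. The map $\Lambda'$ differs from
$\Lambda_{\phd}$ by a unitary of $\M'$, so it is again a GNS-map for $\phd$.

\begin{lemma}\label{key}
Let $x\in\N_{\phd}$ and $y\in\N$. Then $x(\delta^{1/2}e_n)\in\N$ and
$y(\delta^{-1/2}e_n)\in\N_{\phd}$, with
\[
\Lambda\big(x(\delta^{1/2}e_n)\big)=\Lambda'(x)\cdot c_n,\qquad
\Lambda'\big(y(\delta^{-1/2}e_n)\big)=\Lambda(y)\cdot c_n.
\]
\end{lemma}

\begin{proof}
We apply (F3) with $(\ph_1,\ph_2,a)$ equal to $(\phd,\ph,\delta^{1/2}e_n)$ and
to $(\ph,\phd,\delta^{-1/2}e_n)$. The two functions to be extended are
$u_t^{\pm1}\sigma_t(\delta^{\pm1/2}e_n)=F_t^\pm(Q,L)$, where
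\[
F_z^\pm(q,l)=\exp\Big(\pm\Big(izq+\frac{iz^2l}{2}+\frac{q+zl}{2}\Big)
-\frac{(q+zl)^2+l^2}{n}\Big).
\]
This is entire in $z$. For $z=t+is$ in the strip and $r=q+tl$,
\[
|F_z^\pm(q,l)|=\exp\Big(\pm\big(\tfrac12-s\big)r-\frac{r^2+(1-s^2)l^2}{n}\Big)
\leq e^{n/16}.
\]
By dominated convergence and Morera's theorem, $z\mapsto F_z^\pm(Q,L)$ is the
required extension. Its value at $i/2$ is $\lambda^{\pm i/8}c_n$.
\end{proof}

\begin{prop}\label{gns}
Let $x\in\M$ be such that $x\delta^{1/2}$ is bounded, with closure $y$. Then
$\phd(x^*x)=\ph(y^*y)$ in $[0,\infty]$. When this value is finite,
$\Lambda'(x)=\Lambda(y)$.
\end{prop}

\begin{proof}
We have $ye_n=x(\delta^{1/2}e_n)$, so that $y\in\M$, and
$xe_n=y(\delta^{-1/2}e_n)$. If $y\in\N$, lemma~\ref{key} gives
$\Lambda'(xe_n)=\Lambda(y)\cdot c_n\to\Lambda(y)$. As $\Lambda'$ is closed,
$x\in\N_{\phd}$ and $\Lambda'(x)=\Lambda(y)$. If $x\in\N_{\phd}$, the lemma
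gives $\Lambda(ye_n)=\Lambda'(x)\cdot c_n\to\Lambda'(x)$, and so $y\in\N$.
\end{proof}

Call a sequence of selfadjoint elements $f_n\in\A$ \emph{regularizing} if each
$\delta^{1/2}f_n$ is bounded, each $t\mapsto\sigma_t(f_n)$ extends to the strip,
and both $f_n$ and $\sigma_{i/2}(f_n)$ tend to $1$ strongly$^*$. The sequence
$(e_n)$ is an example, with $\sigma_{i/2}(e_n)=c_n$.

\begin{prop}\label{limit}
For every regularizing sequence $(f_n)$ and every $x\in\M^+$,
\[
\phd(x)=\lim_n\ph\big((\delta^{1/2}f_n)\,x\,(\delta^{1/2}f_n)\big).
\]
\end{prop}

\begin{proof}
By proposition~\ref{gns} for $x^{1/2}f_n$, the $n$-th term equals
$\phd(f_nxf_n)$. If $\phd(x)=\infty$, this tends to $\infty$ by lower
semicontinuity. Otherwise, as $\sigma^{\phd}=\sigma$ on $\A$, (F3) shows that it
equals $\|\Lambda_{\phd}(x^{1/2})\cdot\sigma_{i/2}(f_n)\|^2$, which tends to
$\phd(x)$.
\end{proof}

This covers the sequence used in \cite[Proposition 3.3]{vaes}, which is
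\[
f_n=\exp\Big(-\frac{L^2}{4n^2}\Big)\,g\Big(\frac Qn\Big),\qquad
g(w)=\frac{\int_\R\exp(-y^4+iwy)\,dy}{\int_\R\exp(-y^4)\,dy}.
\]
Indeed, $g$ is entire and real on $\R$, and $|by|\leq b^2+y^2/4$ gives
$|g(a+ib)|\leq Ce^{b^2}$. So the functions $\exp(-l^2/(4n^2))\,g((q+zl)/n)$ are
bounded by $C$ for $z$ in the strip, and they tend to $1$ pointwise. Moving the
path of integration to $\R+in/2$ shows that $e^{q/2}g(q/n)$ is bounded in
$q\in\R$.

\section{The left Hilbert algebra and the modular operators}

Let $\N_0$ be the left ideal of those $x\in\M$ for which $x\delta^{1/2}$ is
bounded and has its closure in $\N$. Put
$\Gamma(x)=\Lambda(\overline{x\delta^{1/2}})$ for $x\in\N_0$. By
proposition~\ref{gns}, $\Gamma$ is a restriction of $\Lambda'$. The next
statement identifies $\phd$ with the weight of \cite[Definition 1.5]{vaes}.

\begin{prop}
The ideal $\N_0$ is a core for $\Lambda'$. The involutive algebra
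$\Gamma(\N_0\cap\N_0^*)$ is a left Hilbert algebra that generates $\M$, and its
weight is $\phd$.
\end{prop}

\begin{proof}
For $x\in\N_{\phd}$, lemma~\ref{key} shows that $x_n=e_nxe_n$ lies in $\N_0$ and
that $\Gamma(x_n)=e_n\Lambda'(x)\cdot c_n\to\Lambda'(x)$. Also $x_n\to x$
strongly$^*$ and boundedly. This proves the first claim.

If $x\in\N_{\phd}\cap\N_{\phd}^*$, the same applies to $x^*$. So the subalgebra
$\Gamma(\N_0\cap\N_0^*)$ of the left Hilbert algebra
$\Lambda'(\N_{\phd}\cap\N_{\phd}^*)$ is a core for the involution, and its left
multiplications are strongly dense in $\M$. It is therefore a left Hilbert
algebra that generates $\M$. An inequality $\|x_n\eta\|\leq C\|\Gamma(x_n)\|$
passes to the limit, so both algebras have the same right bounded vectors. Hence
they have the same full left Hilbert algebra and the same weight.
\end{proof}

\begin{prop}
The modular operators of $\phd$ for the GNS-map $\Lambda'$ are given by
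\[
J'=J\lambda^{-i/8}J\lambda^{i/8}J,\qquad
{\Delta'}^{it}=J\lambda^{it^2/2}\delta^{it}J\;\lambda^{it^2/2}\delta^{it}\,\Delta^{it}.
\]
\end{prop}

\begin{proof}
We have $\Lambda'=W\Lambda_{\phd}$ with $W=J\lambda^{-i/8}J$. By (F2),
$J'=WJW^*$ and ${\Delta'}^{it}=Wu_tJu_tJ\Delta^{it}W^*$. The unitary $W$
commutes with $u_t$, with $Ju_tJ$ and with $\Delta^{it}$.
\end{proof}

\section{The Radon-Nikodym theorems}

In this section $\ph$ and $\psi$ are arbitrary n.s.f.\ weights on $\M$. We write
$\sigma=\sigma^\ph$ and $u_t=[D\psi:D\ph]_t$.

\begin{prop}\label{RN1}
Let $\lambda$ and $\delta$ be strictly positive, strongly commuting and
affiliated with $\M$. Then $u_t=\lambda^{it^2/2}\delta^{it}$ for all $t$ if and
only if \eqref{rel} holds and $\psi=\phd$.
\end{prop}

\begin{proof}
One implication is proposition~\ref{cocycle}. If
$u_t=\lambda^{it^2/2}\delta^{it}$, then
\begin{equation}\label{eigen}
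\sigma_s(u_t)=u_s^*u_{s+t}=\lambda^{ist}u_t\qquad(s,t\in\R).
\end{equation}
Applying $\sigma_r$ shows, as in lemma~\ref{shift}, that $\sigma$ fixes the
unitaries $\lambda^{is}$. Multiplying \eqref{eigen} by $\lambda^{-it^2/2}$ then
gives \eqref{rel}. Now $\psi$ and $\phd$ have the same cocycle, so they are
equal.
\end{proof}

When $\lambda$ is affiliated with the centre, \eqref{eigen} is also sufficient.

\begin{lemma}\label{central}
Let $\lambda$ be strictly positive and affiliated with the centre of $\M$. Then
\eqref{eigen} holds if and only if $u_t=\lambda^{it^2/2}\delta^{it}$ for all
$t$, for some strictly positive $\delta$ affiliated with $\M$.
\end{lemma}

\begin{proof}
Equation \eqref{eigen} reads $u_{s+t}=\lambda^{ist}u_su_t$. This means that
$t\mapsto\lambda^{-it^2/2}u_t$ is a one-parameter group. Apply Stone's theorem.
\end{proof}

\begin{prop}\label{RN2}
These three conditions are equivalent.
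\begin{enumerate}
\item The groups $\sigma^\psi$ and $\sigma$ commute.
\item We have $u_t=\lambda^{it^2/2}\delta^{it}$ for all $t$, for some strictly
positive $\delta$ and $\lambda$, affiliated with $\M$ and with its centre
respectively.
\item We have $\psi=\phd$ for some such $\delta$ and $\lambda$ satisfying
\eqref{rel}.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{RN1} shows that ii) and iii) are equivalent. Since
\[
\sigma_s\circ\sigma_t^\psi=\Ad\sigma_s(u_t)\circ\sigma_{s+t},\qquad
\sigma_t^\psi\circ\sigma_s=\Ad u_t\circ\sigma_{s+t},
\]
condition i) says that all the unitaries $c(s,t)=\sigma_s(u_t)u_t^*$ are
central. By \eqref{eigen}, this follows from ii).

Assume i), and recall that $\sigma$ fixes the centre pointwise. Applying
$\sigma_r$ to $\sigma_s(u_t)=c(s,t)u_t$ gives $c(r+s,t)=c(r,t)c(s,t)$. Applying
$\sigma_s$ to $u_{r+t}=u_r\sigma_r(u_t)$ gives $c(s,r+t)=c(s,r)c(s,t)$. By
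Stone's theorem $c(s,1)=\lambda^{is}$, with $\lambda$ affiliated with the
centre. For integers $m$ and $k\geq1$ we get
$c(s,m/k)=c(s/k,1)^m=\lambda^{ism/k}$. By continuity $c(s,t)=\lambda^{ist}$ for
all $t$, and lemma~\ref{central} gives ii).
\end{proof}

\begin{prop}\label{RN3}
For a number $\lambda>0$, these four conditions are equivalent.
\begin{enumerate}
\item $\ph\circ\sigma_s^\psi=\lambda^s\ph$ for all $s$.
\item $\psi\circ\sigma_s=\lambda^{-s}\psi$ for all $s$.
\item $u_t=\lambda^{it^2/2}\delta^{it}$ for all $t$, for some strictly positive
$\delta$ affiliated with $\M$.
\item $\psi=\phd$ for some such $\delta$ satisfying \eqref{rel}.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{RN1} shows that iii) and iv) are equivalent. As
$\ph\circ\sigma_s=\ph$, (F1) gives
\[
[D(\psi\circ\sigma_s):D\ph]_t=\sigma_{-s}(u_t),\qquad
[D(\lambda^{-s}\psi):D\ph]_t=\lambda^{-ist}u_t.
\]
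So ii) is equivalent to \eqref{eigen}, and hence to iii) by
lemma~\ref{central}. Now exchange $\ph$ and $\psi$, and replace $\lambda$ by
$\lambda^{-1}$. This turns ii) into i). It leaves iii) unchanged, because
$[D\ph:D\psi]_t=u_t^*$ and $\delta$ may be replaced by $\delta^{-1}$.
\end{proof}

The theorem of Vaes is now proved. The construction yields a little more, since
$h=1$ in definition~\ref{def} whenever $1$ is not an eigenvalue of $\lambda$.

\begin{cor}
If the conditions of proposition~\ref{RN3} hold with $\lambda\neq1$, then
\[
\psi=\ph(v^*\cdot v),\qquad
v=\exp\Big(-\frac{i(\log\delta)^2}{2\log\lambda}\Big).
\]
In particular, two n.s.f.\ weights on a factor with commuting modular groups are
unitarily conjugate or invariant under each other's modular group.
\end{cor}

The Weyl pair, which also appears at the end of \cite{vaes}, illustrates the
argument. On $L^2(\R)$ let $Q$ be multiplication by the variable $\gamma$ and
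let $P=-i\,d/d\gamma$. Take $\M=B(L^2(\R))$, $\ph=\Tr_{\exp P}$ and
$\delta=\exp Q$. Then \eqref{rel} holds with $\lambda=e$, and $v=\exp(-iQ^2/2)$.
As $vPv^*$ is the closure of $P+Q$, we find $\phd=\Tr_{\exp(P+Q)}$.
Proposition~\ref{gns} is then a rigorous form of the identity
$e^{Q/2}e^Pe^{Q/2}=e^{P+Q}$.

\end{document}
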